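\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\Nrm}[1]{\Bigl\|#1\Bigr\|}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\idt}{\mathbf{I}_H}
\DeclareMathOperator{\mix}{mix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Averaged stochastic gradient estimation of the geometric median from dependent data: necessary and sufficient conditions for asymptotic normality}
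\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curves recorded one after the other by a sensor are seldom independent. Their geometric median can be estimated online by an averaged stochastic gradient algorithm with steps of order $n^{-\alpha}$, $1/2<\alpha<1$. Cardot, C\'enac and Zitt proved a central limit theorem for this estimator with independent observations, and asked which dependence it can tolerate. We answer this question for strongly mixing sequences in a separable Hilbert space. Let $\mu$ be a law that is not carried by a line and has a finite first inverse moment at its median $m$. The central limit theorem holds for all stationary sequences with marginal $\mu$ and summable mixing coefficients if and only if the ball of center $m$ and radius $r$ has mass $O(r^{1/(2\alpha-1)})$. Under a mild small ball assumption, we also find the exact condition for each prescribed mixing rate, and the worst-case order of the error beyond the threshold. Under the original assumptions on $\mu$, summable mixing is enough exactly when $\alpha\geq 3/4$.
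\end{abstract}

\section{Introduction}

Large samples of curves, such as daily electricity loads or television audiences, are typically collected over time. They are often too large to be stored, they contain outliers, and successive observations are dependent. The geometric median \citep{Kem87} is a robust center for such data. \cite{CCZ13} showed that it can be estimated in one pass by a stochastic gradient algorithm, averaged as in \cite{PJ92}. Their main result, Theorem~3.4, is a central limit theorem in a separable Hilbert space. It holds for steps $c_\gamma n^{-\alpha}$ with any $\alpha\in(1/2,1)$, for independent observations, and under a bound on $\E\nrm{X-z}^{-2}$ that is uniform for $z$ near the median. Their last concluding remark asks for dependence conditions under which this theorem, and almost sure consistency, are still valid.

\medskip

The independent case has since been studied in depth. \cite{God16} obtained $L^p$ and almost sure rates, \cite{CCG17} nonasymptotic confidence balls, and \cite{GL23} stochastic Newton versions. For the empirical median, which is not recursive, \cite{Rom22} proved asymptotic normality in Hilbert spaces with only a first inverse moment.

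Less is known for dependent data. \cite{GWW23} give nonasymptotic quadratic risk bounds for averaged mini-batch algorithms in $\R^d$, when the objective has a Lipschitz Hessian at its minimum. \cite{LCS23} prove asymptotic normality in $\R^d$ for a projected algorithm with growing mini-batches. They need $\phi$-mixing with at least $\sum\phi(k)^{1/2}<\infty$, and again a Lipschitz Hessian. \cite{LLW26} study the bias of the projected recursive estimator of a real quantile, in a setting with finite range dependence and conditional densities. We know of no central limit theorem for the original algorithm under strong mixing, and of no necessary condition.

\medskip

The natural conjecture is that summable strong mixing coefficients suffice. Indeed the gradients are bounded, and summability is the sharp condition in the central limit theorem for bounded variables. We show that this conjecture is false, and we find the exact condition that replaces it. The obstruction is nonlinear. If the observations stay within distance $r$ of the median during $L$ steps of size $\gamma\gg r/L$, the algorithm reaches them and then stops making progress. These observations are in effect dropped from the estimating equation, and a bias appears. Our results say that this is the only new obstruction. They assume nothing on the joint laws other than mixing. They are expressed through quantile functions, in the spirit of the sharp results of \cite{DMR94} and \cite{Bra97} for partial sums.

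\medskip

Section~\ref{sec:def} sets out the assumptions and the algorithms. Section~\ref{sec:res} states almost sure consistency, a Bahadur representation, and the necessary and sufficient conditions. Section~\ref{sec:ex} works out these conditions for some usual laws, and Section~\ref{sec:concl} discusses their scope. All proofs are in Section~\ref{sec:proofs}.

\section{The algorithms and some properties of the geometric median}\label{sec:def}

\subsection{Definitions and assumptions}

Let $X$ be a random variable with law $\mu$ in a real separable Hilbert space $H$. Its geometric median $m$ minimizes $z\mapsto\E[\nrm{X-z}-\nrm{X}]$. Two assumptions are in force throughout.
\begin{itemize}
\item[\bf A1.] No affine line has $\mu$-measure one.
\item[\bf A2.] $\E\nrm{X-m}^{-1}<\infty$.
\end{itemize}
The first makes $m$ unique \citep{Kem87}. The second is what one needs to write down the Hessian at $m$, and hence the limiting covariance. The concentration of $\mu$ near $m$ is measured by
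\[
F(r)=\PP(\nrm{X-m}\leq r),\qquad
Q(u)=\inf\bigl\{t\geq1:\ \PP(\nrm{X-m}^{-1}>t)\leq u\bigr\},\quad 0<u<1 .
\]
Asymptotic relations in $r$ and $u$ are understood near $0$. For $\beta>0$, $F(r)=O(r^\beta)$ is equivalent to $Q(u)=O(u^{-1/\beta})$, and likewise with $o$ in place of $O$.

For two $\sigma$-algebras, let $\mix(\mathcal A,\mathcal B)$ be the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. The strong mixing coefficient at lag $k\geq1$ of a strictly stationary sequence $(X_i)_{i\in\xZ}$ is $\mix(\CF_0,\sigma(X_i,i\geq k))$, where $\CF_n=\sigma(X_i,i\leq n)$.

We call \emph{rate} any nonincreasing sequence $a=(a_k)_{k\geq1}$ in $[0,1]$. The class $\CP(\mu,a)$ consists of the strictly stationary sequences with marginal $\mu$ whose coefficient at lag $k$ is at most $a_k$, for all $k$. The inverse of the rate is
\[
\tau(u)=1+\#\{k\geq1:\ a_k>u\},
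\]
so that $\tau(u)>k$ if and only if $a_k>u$. A summable rate satisfies $ka_k\to0$, and this in turn gives $\tau(u)=o(1/u)$.

\subsection{Some convexity properties}

Write $S(x)=x/\nrm{x}$, with $S(0)=0$, and $(x\otimes y)z=\scal{x,z}y$. For $x\neq0$ and $z\in H$, let
\[
P_x=\idt-S(x)\otimes S(x),\qquad A(x)=\frac{P_x}{\nrm{x}},\qquad D(x,z)=S(x)-S(x-z).
\]
Since $m$ is not an atom, $\E S(X-m)=0$. The Hessian of the loss at $m$ is $\Gamma=\E A(X-m)$. The following elementary bounds hold for each observation, so that they can be used whatever the dependence.

\begin{lem}\label{lem:geom}
Let $x\neq0$, $z\in H$ and $t=\nrm{z}/\nrm{x}$. Then
\begin{gather}
\nrm{D(x,z)}\leq2\min(1,t),\qquad \nrm{D(x,z)-A(x)z}\leq4t\min(1,t),\label{eq:taylor}\\
\scal{D(x,z),z}\geq\frac{\nrm{P_xz}^2}{2(1+\nrm{x})(1+\nrm{z})}.\label{eq:convex}
\end{gather}
Moreover, if $w(X)$ is positive and integrable, then $\E[w(X)P_{X-m}]\geq c\,\idt$ for some $c>0$. In particular $\Gamma$ has a bounded inverse.
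\end{lem}

\subsection{The algorithms}

Fix $c_\gamma>0$ and $\alpha\in(1/2,1)$, and let $\gamma_n=c_\gamma n^{-\alpha}$. The starting point $Z_1$ is a fixed bounded measurable function of $X_1$, for instance a constant. The estimators of \cite{CCZ13} are
\[
Z_{n+1}=Z_n+\gamma_nS(X_{n+1}-Z_n),\qquad \Zbar_n=\frac1n\sum_{k=1}^nZ_k .
\]
We set $U_k=S(X_k-m)$. We say that \emph{the central limit theorem holds} if $\sqrt n(\Zbar_n-m)$ converges in distribution to a centered Gaussian law on $H$, possibly degenerate.

\section{Convergence results}\label{sec:res}

\subsection{Almost sure convergence of the stochastic gradient algorithm}

Consistency requires no link between the steps, the mixing rate and the small balls. Let $h(z)=\nrm{z}^2/(1+\nrm{z})$ and $\Lambda_n=1+\sum_{k\leq n}a_k$.

\begin{prop}\label{prop:stab}
Assume (A1) and (A2), and let $(X_k)\in\CP(\mu,a)$ with $a_k\leq K/k$. Then $Z_n\to m$ almost surely,
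\begin{equation}\label{eq:stab}
\sum_{k=n}^{2n}\E h(Z_k-m)\leq Cn\gamma_n\Lambda_n,\qquad\text{and}\qquad
\E\nrm{Z_n-m}=o(\sqrt n\,\gamma_n).
\end{equation}
The constant $C$ depends only on $\mu$, $K$, $c_\gamma$, $\alpha$ and the bound on $Z_1$.
\end{prop}

\subsection{Rates of convergence and asymptotic normality}

\begin{thm}\label{thm:clt}
Assume (A1) and (A2), and let $(X_k)\in\CP(\mu,a)$ with $\sum a_k<\infty$. Suppose that, for some $\kappa\in[2\alpha,2)$,
\begin{equation}\label{eq:cond}
Q(u)\bigl(Q(u)+\tau(u)\bigr)=o(u^{-\kappa}).
\end{equation}
Then
\begin{equation}\label{eq:bahadur}
\E\Nrm{\Zbar_n-m-\frac1n\sum_{k=1}^n\Gamma^{-1}U_k}=o(n^{-\alpha/\kappa}).
\end{equation}
The same is true with $O$ in place of $o$ in both relations. If \eqref{eq:cond} holds with $\kappa=2\alpha$, then
\begin{equation}\label{eq:clt}
\sqrt n(\Zbar_n-m)\xrightarrow[n\to\infty]{\mathcal L}\mathcal N(0,\Gamma^{-1}\Sigma\Gamma^{-1}),
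\qquad \Sigma=\sum_{k\in\xZ}\E[U_0\otimes U_k].
\end{equation}
\end{thm}

For independent data $\tau=1$, and a finite second inverse moment gives $Q(u)^2=o(1/u)$. Theorem~3.4 of \cite{CCZ13} is therefore a special case.

\subsection{Necessary and sufficient conditions}

The next two theorems are our main results. Both apply to each given law $\mu$, in any dimension. The first uses nothing beyond (A1) and (A2).

\begin{thm}\label{thm:summable}
Assume (A1) and (A2). The central limit theorem holds for every stationary sequence with marginal $\mu$ and summable strong mixing coefficients if and only if
\[
F(r)=O\bigl(r^{1/(2\alpha-1)}\bigr).
\]
In that case the limit is given by \eqref{eq:clt}.
\end{thm}

The second treats an arbitrary rate. It uses the following assumption, which implies (A2) and is weaker than $\E\nrm{X-m}^{-2}<\infty$.
\begin{itemize}
\item[\bf A3.] $F(r)=o(r^{1/\alpha})$.
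\end{itemize}

\begin{thm}\label{thm:rate}
Assume (A1) and (A3), and let $a$ be any rate.
\begin{itemize}
\item[(i)] The central limit theorem holds for every sequence of $\CP(\mu,a)$ if and only if
\[
\sum_{k\geq1}a_k<\infty\qquad\text{and}\qquad Q(u)\tau(u)=o(u^{-2\alpha}).
\]
In that case the limit is given by \eqref{eq:clt}.
\item[(ii)] Suppose that $\sum a_k<\infty$ and that $\limsup_{u\to0}u^\kappa Q(u)\tau(u)>0$ for some $\kappa\in(2\alpha,2)$. Then, for some sequence of $\CP(\mu,a)$, $n^{\alpha/\kappa}(\Zbar_n-m)$ does not tend to $0$ in probability.
\end{itemize}
\end{thm}

\section{Illustrations on some families of laws}\label{sec:ex}

\paragraph{A second inverse moment.}
Suppose that $\E\nrm{X-m}^{-2}<\infty$, so that $F(r)=o(r^2)$. Then \eqref{eq:clt} holds for every $\alpha\in(1/2,1)$ if $a_k=O(k^{-2})$. It holds for every summable rate if $\alpha\geq3/4$.

The value $3/4$ cannot be lowered, even under all the assumptions of \cite{CCZ13}. If $\alpha<3/4$, choose $2<\beta<\min(3,1/(2\alpha-1))$, and let $\mu$ have a density proportional to $\nrm{x}^{\beta-3}$ on the unit ball of $\R^3$. Since $\nrm{x}^{\beta-3}\nrm{x-z}^{-2}\leq\nrm{x}^{\beta-5}+\nrm{x-z}^{\beta-5}$, we have $\sup_z\E\nrm{X-z}^{-2}<\infty$. However $m=0$ and $F(r)=r^\beta$ for $r\leq1$, so the condition of Theorem~\ref{thm:summable} fails.

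\paragraph{Multivariate data.}
Let $\mu$ have a density on $\R^d$, $d\geq2$, bounded and bounded away from zero near $m$. Summable mixing guarantees the central limit theorem if and only if $\alpha\geq(d+1)/(2d)$. For a nondegenerate Gaussian marginal in $\R^3$, the threshold is $2/3$.

\paragraph{Functional data.}
If $F(r)=O(r^\beta)$ for every $\beta$, as for a Gaussian law of infinite rank, then \eqref{eq:clt} holds for every $\alpha\in(1/2,1)$ and every summable rate.

\paragraph{Polynomial rates.}
Let $F(r)$ be of exact order $r^\beta$, with $\beta>1/\alpha$, and let $a_k=k^{-p}$. The central limit theorem holds throughout $\CP(\mu,a)$ if and only if
\[
p>1\qquad\text{and}\qquad \frac1p+\frac1\beta<2\alpha .
\]
If $p>1$ and $1/p+1/\beta>2\alpha$, then $\E\nrm{\Zbar_n-m}=O(n^{-\alpha p\beta/(p+\beta)})$. This order cannot be improved on $\CP(\mu,a)$, even in probability.

\section{Concluding remarks}\label{sec:concl}

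For independent data with a second inverse moment, all exponents $\alpha\in(1/2,1)$ are equivalent at first order. This is no longer so under dependence. The common choice $\alpha=3/4$ turns out to be the smallest one that is safe for all such laws and all summable rates.

The necessity statements concern classes of sequences: a particular sequence may satisfy the central limit theorem although our conditions fail. We also do not claim that (A3) is necessary for a given law and a given fast rate. The online estimation of the long-run covariance $\Sigma$ is not addressed here.

\section{Proofs}\label{sec:proofs}

By translation we take $m=0$. We write $D_k=D(X_{k+1},Z_k)$, so that
\[
Z_{k+1}=Z_k+\gamma_k(U_{k+1}-D_k),\qquad \nrm{Z_{k+1}-Z_k}\leq\gamma_k .
\]
The projection on the ball of center $0$ and radius $s$ is denoted by $\pi_s$. The letters $c$ and $C$ stand for positive constants that may change from line to line. The function $h$ is $1$-Lipschitz, and
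\begin{equation}\label{eq:h}
\min(\nrm{z},s)^2\leq(1+s)h(z),\qquad \nrm{z}\leq h(z)+\sqrt{h(z)},\qquad (\nrm{z}-1)_+\leq h(z).
\end{equation}

\subsection{Convexity and covariance inequalities}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Let $y=x-z$, $D=D(x,z)$ and $e=\nrm{y}-\scal{S(x),y}\geq0$. We have
\begin{align*}
\nrm{x}D&=z+(\nrm{y}-\nrm{x})S(y),\\
\scal{D,z}&=e+\nrm{x}-\scal{S(y),x}\geq e,\\
\nrm{x}(D-A(x)z)&=eS(x)-(\nrm{y}-\nrm{x})D .
\end{align*}
The first line gives $\nrm{D}\leq2t$. The other two give $\nrm{D-A(x)z}\leq2t\nrm{D}$. As $\nrm{D}\leq2$, \eqref{eq:taylor} follows. Next, $2\nrm{y}e\geq\nrm{y}^2-\scal{S(x),y}^2=\nrm{P_xz}^2$, which gives \eqref{eq:convex}.

The operator $\E[w(X)S(X)\otimes S(X)]$ is nonnegative and has trace $\E w(X)$. If its largest eigenvalue were equal to its trace, $X$ would almost surely be collinear with the corresponding eigenvector. This is excluded by (A1), and the last assertion follows.
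\end{proof}

We say that a random vector $V$ is \emph{dominated} by a nonincreasing function $q$ if $\PP(\nrm{V}>q(u))\leq u$ for all $u\in(0,1)$. We borrow two results from \cite{MPU97}, valid in any separable Hilbert space. The first is a case of their covariance inequality, which extends those of \cite{Deh83} and \cite{Rio93}. If $V$ is dominated by an integrable $q$, $\nrm{W}\leq s$ and $\mix(\sigma(V),\sigma(W))\leq t\leq1$, then
\begin{equation}\label{eq:cov}
|\E\scal{V-\E V,W}|\leq Cs\int_0^tq(u)\,du ,
\end{equation}
with a universal constant $C$. The second is a case of their central limit theorem. If $(U_k)$ is stationary, centered and bounded, with summable strong mixing coefficients, then $n^{-1/2}\sum_{k\leq n}U_k$ converges in distribution to $\mathcal N(0,\sum_{k\in\xZ}\E[U_0\otimes U_k])$.

Comparing an iterate with an earlier one is a standard device for dependent data (see for instance \citealp{AD13}). We need the following precise form of it.

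\begin{lem}\label{lem:slow}
Let $(X_i)\in\CP(\mu,a)$, and let $V$ be a function of $X_{k+1}$, dominated by an integrable $q$. Let $\ell\in\{1,2,\dots,\infty\}$. For the integers $i$ with $k+1-\ell\leq i\leq k$, let $W_i$ be $\CF_i$-measurable, of norm at most $s$, with increments of norm at most $\gamma$. Then
\[
|\E\scal{V-\E V,W_k}|\leq C\int_0^1q\,\min(s,\gamma\tau)\,du+Cs\int_0^{a_\ell}q\,du ,
\]
where the last term is omitted if $\ell=\infty$.
\end{lem}

\begin{proof}
Let $\ell'=\min(\ell,\lceil s/\gamma\rceil)$ and write $W_k=W_{k+1-\ell'}+\sum_{j=1}^{\ell'-1}(W_{k+1-j}-W_{k-j})$. By \eqref{eq:cov}, the sum contributes at most $C\int q\,\gamma\sum_{j<\ell'}\ind{u<a_j}\,du$, and $\gamma\sum_{j<\ell'}\ind{u<a_j}\leq\min(s,\gamma\tau(u))$. The first term contributes at most $C\int q\,s\ind{u<a_{\ell'}}du$. If $\ell'=\ell$, this is the last term of the statement. Otherwise $\gamma\ell'\geq s$, and $s\ind{u<a_{\ell'}}=s\ind{\tau(u)>\ell'}\leq\min(s,\gamma\tau(u))$.
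\end{proof}

To apply these inequalities to the operators $P_x$, we use the Hilbert sum of $\R$ and of the Hilbert--Schmidt operators on $H$. In this space let $\widehat P_x=(1,-S(x)\otimes S(x))$ and $[z,w]=(\scal{z,w},z\otimes w)$. Then
\begin{equation}\label{eq:lift}
\scal{P_xz,w}=\scal{\widehat P_x,[z,w]},\qquad \nrm{\widehat P_x}=\sqrt2,\qquad \nrm{[z,w]}\leq\sqrt2\nrm{z}\nrm{w}.
\end{equation}

Finally, let $(\CG_k)$ be a filtration. If each $\zeta_k$ is $\CG_{k+1}$-measurable and centered given $\CG_{k+1-\ell}$, then
\begin{equation}\label{eq:orth}
\E\Nrm{\sum_k\zeta_k}^2\leq\ell\sum_k\E\nrm{\zeta_k}^2 ,
\end{equation}
since the terms in each residue class modulo $\ell$ are orthogonal.

\subsection{Proof of Proposition \ref{prop:stab}}

Note that $\Lambda_n\leq C\ln(n+1)$ and $\Lambda_{2n}\leq\Lambda_n+K$. Also $\nrm{Z_k}\leq R_k$, where $R_k$ is deterministic and $1+R_k\leq Ck\gamma_k$.

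\paragraph{Step 1 --- descent inequalities.}
Let $f$ be bounded and $\psi$ be Lipschitz with $\psi(0)=0$, both with values in a separable Hilbert space. Write $\psi(Z_k)$ as $\psi(Z_1)$ plus the sum of its increments. Inequality \eqref{eq:cov} gives
\begin{equation}\label{eq:decor}
|\E\scal{f(X_{k+1})-\E f(X),\psi(Z_k)}|\leq C\Bigl(a_k+\sum_{j=1}^{k-1}\gamma_{k-j}a_j\Bigr)\leq C\gamma_k\Lambda_k .
\end{equation}
For the last bound, use $\gamma_{k-j}\leq2\gamma_k$ when $j\leq k/2$, and $a_j\leq2K/k$ otherwise. The constant depends on $f$ and $\psi$ only through $\sup\nrm{f}$ and the Lipschitz constant.

Let $\varphi$ be a function whose gradient is $2$-Lipschitz, with $\nabla\varphi(z)$ a nonnegative multiple of $z$. Then
\[
\varphi(Z_{k+1})\leq\varphi(Z_k)+\gamma_k\scal{\nabla\varphi(Z_k),U_{k+1}}-\gamma_k\scal{\nabla\varphi(Z_k),D_k}+\gamma_k^2 .
\]
The last scalar product is nonnegative by \eqref{eq:convex}. With \eqref{eq:decor} we get, uniformly in $\varphi$,
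\begin{equation}\label{eq:phi}
\E\varphi(Z_{k+1})\leq\E\varphi(Z_k)+C\gamma_k^2\Lambda_k .
\end{equation}
For $\varphi(z)=\nrm{z}^2$ we keep the negative term. Let $f(x)=\widehat P_x/(1+\nrm{x})$ and $\psi(z)=[z,z]/(1+\nrm{z})$, which is Lipschitz. By Lemma~\ref{lem:geom}, $2\scal{D_k,Z_k}\geq\scal{f(X_{k+1}),\psi(Z_k)}$ and $\scal{\E f(X),\psi(z)}\geq c_0h(z)$ for some $c_0>0$. By \eqref{eq:decor} again, $y_k=\E\nrm{Z_k}^2$ satisfies
\begin{equation}\label{eq:descent}
y_{k+1}\leq y_k-c_0\gamma_k\E h(Z_k)+C\gamma_k^2\Lambda_k .
\end{equation}

\paragraph{Step 2 --- almost sure convergence.}
By \eqref{eq:descent}, $\sum\gamma_kh(Z_k)<\infty$ almost surely. Hence $\liminf\nrm{Z_k}=0$. Since the increments are bounded by $\gamma_k$, each late upcrossing of $[\epsilon,2\epsilon]$ by $\nrm{Z_k}$ adds at least $\epsilon^3/(2+2\epsilon)$ to this series. There are therefore finitely many of them for each $\epsilon>0$, and $Z_k\to0$.

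\paragraph{Step 3 --- the first bound in \eqref{eq:stab}.}
Let $k_0=\lceil\theta k\rceil$ and $\rho=R_{k_0}$. We fix $\theta\in(0,1)$ so small that $1+\rho\leq c_0k\gamma_k/2$ for all $k\geq1/\theta$. The function $\varphi(z)=(\nrm{z}-\rho)_+^2$ has gradient $2(z-\pi_\rho z)$ and vanishes at $Z_{k_0}$. So \eqref{eq:phi} gives $\E\varphi(Z_k)\leq Ck\gamma_k^2\Lambda_k$. By \eqref{eq:h}, $\nrm{z}^2\leq2(1+\rho)h(z)+2\varphi(z)$, and thus
\[
y_k\leq c_0k\gamma_k\E h(Z_k)+Ck\gamma_k^2\Lambda_k .
\]
Inserting this in \eqref{eq:descent} yields $ky_{k+1}\leq(k-1)y_k+Ck\gamma_k^2\Lambda_k$ for $k\geq1/\theta$. Since $\alpha<1$, summation gives $y_k\leq Ck\gamma_k^2\Lambda_k$. It remains to sum \eqref{eq:descent} from $n$ to $2n$.

\paragraph{Step 4 --- the second bound in \eqref{eq:stab}.}
Let $t=\lfloor\sqrt{n/\gamma_n}\rfloor=o(n)$. By Step~3, some $j\in(n-t,n]$ satisfies $\E h(Z_j)\leq Cn\gamma_n\Lambda_n/t$. Apply \eqref{eq:phi} between $j$ and $n$ to $\varphi(z)=\sqrt{1+\nrm{z}^2}-1$, which lies between $h/2$ and $h$. We obtain
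\[
\E h(Z_n)\leq C\Lambda_n\Bigl(\frac{n\gamma_n}{t}+t\gamma_n^2\Bigr)\leq\frac{C\Lambda_n}{\sqrt{n\gamma_n}}\,n\gamma_n^2=o(n\gamma_n^2).
\]
As $n\gamma_n^2\to0$, the claim follows from \eqref{eq:h}. \qed

\medskip

We record a consequence, obtained by the Abel transform used in \cite{PJ92} and \cite{CCZ13}. We have $U_{k+1}-D_k=(Z_{k+1}-Z_k)/\gamma_k$ and $\gamma_k^{-1}-\gamma_{k-1}^{-1}\leq C/(k\gamma_k)$. Under the assumptions of Proposition~\ref{prop:stab}, it follows that
\begin{equation}\label{eq:abel}
\E\Nrm{\sum_{k=1}^n(U_{k+1}-D_k)}\leq C+\frac{\E\nrm{Z_{n+1}}}{\gamma_n}+C\sum_{k=2}^n\frac{\E\nrm{Z_k}}{k\gamma_k}=o(\sqrt n).
\end{equation}

\subsection{Proof of Theorem \ref{thm:clt}}

We must replace $D_k$ by $\Gamma Z_k$ in \eqref{eq:abel}. The uniformity in the next statement will be used for nonsummable rates.

\begin{prop}\label{prop:lin}
Let $\bar a$ be a rate with $\bar a_k\leq K/k$, let $\bar\tau$ be its inverse, and let $T=Q+\bar\tau$. Suppose that $Q(u)T(u)=O(u^{-\kappa})$, where $\kappa\in[2\alpha,2)$. There is a bounded sequence $(\varepsilon_n)$ such that, for every rate $a\leq\bar a$ and every sequence of $\CP(\mu,a)$,
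\[
\E\Nrm{\sum_{k=1}^n(D_k-\Gamma Z_k)}\leq\varepsilon_n\Lambda_nn^{1-\alpha/\kappa},\qquad \Lambda_n=1+\sum_{k\leq n}a_k .
\]
If $Q(u)T(u)=o(u^{-\kappa})$, one can take $\varepsilon_n\to0$.
\end{prop}

\begin{proof}
Fix $\delta>0$ with $\delta^\kappa>\limsup_{u\to0}u^\kappa Q(u)T(u)$. We first bound the sum over an interval $J\subset[n,2n)$, for $n$ larger than some $n_0(\delta)$. The constants below do not depend on $\delta$, $n$, $J$, $a$ or the sequence.

\paragraph{Step 1 --- the scales.}
Let $\widetilde Z_k=0$ for $k\leq0$, and $\widetilde Z_k=\min(1,k/n)Z_k$ for $k\geq1$. This adapted sequence agrees with $(Z_k)$ on $J$. Its increments are bounded by $C\gamma_n$, because $\nrm{Z_k}\leq Ck\gamma_k$ and $k\gamma_k$ increases. By Proposition~\ref{prop:stab}, we can choose $\gamma=C\gamma_n\Lambda_n$ such that
\begin{equation}\label{eq:window}
\sup_{k\in\xZ}\nrm{\widetilde Z_{k+1}-\widetilde Z_k}\leq\gamma,\qquad \sum_{k\in J}\E h(Z_k)\leq n\gamma .
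\end{equation}
Let $v=\delta\gamma^{1/\kappa}$, which tends to $0$ uniformly in $a$, and let $\kappa'=(1+\kappa)/2$. For $n\geq n_0(\delta)$,
\begin{equation}\label{eq:profile}
\gamma Q(u)T(u)\leq(v/u)^{\kappa}\ \text{ if }u\leq v,\qquad
\gamma Q(u)T(u)\leq(v/u)^{\kappa'}\ \text{ if }v<u<1 .
\end{equation}
Indeed, $\gamma QT\leq(v/u)^\kappa$ on some interval $(0,u_1]$ that does not depend on $n$. For $u>u_1$, monotonicity gives $\gamma QT\leq(v/u_1)^\kappa$, and this is at most $v^{\kappa'}$ when $v$ is small.

Let $r=1/Q(v)\leq1$ and $s_i=2^ir$ for $i\geq0$. Then $\PP(\nrm{X}<r)\leq v$. Taking $u=v$ in \eqref{eq:profile} gives $\gamma T(v)\leq r$ and $\gamma\leq r^2$. Define
\[
q_i=\min(Q,1/s_i),\qquad \CI_i=\int_0^1q_i\min(s_i,\gamma T)\,du .
\]
For $u\leq v$ we have $Q(u)\geq1/r$, so the integrand is at most $\min(1,2^{-i}(v/u)^\kappa)$. For $u>v$ we have $\gamma T(u)\leq r$, so it is at most $\min(2^{-i},(v/u)^{\kappa'})$. Integration gives
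\begin{equation}\label{eq:Ii}
\CI_i\leq Cv\bigl(2^{-i/\kappa}+2^{-i(1-1/\kappa')}\bigr)\leq Cv_i,\qquad v_i=v2^{-ci}.
\end{equation}
We will also need
\begin{equation}\label{eq:qi}
(1+s_i)\gamma\int_0^1q_i^2\,du\leq2\CI_i .
\end{equation}
If $s_i\leq1$, this holds because $\gamma\leq s_i^2$ gives $\gamma q_i\leq\min(s_i,\gamma T)$. If $s_i>1$, it holds because $q_i=1/s_i$ and $\CI_i\geq\gamma/s_i$.

\paragraph{Step 2 --- separation of the variables.}
Let $g_0=\pi_{s_0}$ and $g_i=\pi_{s_i}-\pi_{s_{i-1}}$ for $i\geq1$. These maps are $2$-Lipschitz, and $\nrm{g_i(z)}\leq\min(\nrm{z},s_i)$. Let $w_i(x)=\nrm{x}^{-1}\ind{\nrm{x}\geq s_i}$, so that $w_i(X)$ is dominated by $q_i$. By \eqref{eq:h}, \eqref{eq:window} and \eqref{eq:qi},
\begin{equation}\label{eq:second1}
\sum_{k\in J}\E[w_i(X)^2]\,\E\nrm{g_i(Z_k)}^2\leq2n\CI_i .
\end{equation}
Apply Lemma~\ref{lem:slow} with $\ell=\infty$, $V=w_i(X_{k+1})^2$ and $W_j=\nrm{g_i(\widetilde Z_j)}^2/(4s_i)$. Since $s_iq_i\leq1$, the covariance of $w_i(X_{k+1})^2$ and $\nrm{g_i(Z_k)}^2$ is at most $C\CI_i$. Therefore
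\begin{equation}\label{eq:second2}
\sum_{k\in J}\E\bigl[w_i(X_{k+1})^2\nrm{g_i(Z_k)}^2\bigr]\leq Cn\CI_i .
\end{equation}

We approximate $D$ by
\[
\widetilde D(x,z)=\sum_{i\geq0}w_i(x)P_xg_i(z).
\]
This is a finite sum for bounded $z$. It vanishes if $\nrm{x}<r$. Otherwise it equals $A(x)\pi_{s(x)}z$, where $s(x)\in(\nrm{x}/2,\nrm{x}]$ is the largest $s_i$ not exceeding $\nrm{x}$.

Let $\nrm{x}\geq r$. If $\nrm{z}\leq\nrm{x}/2$ then $\widetilde D=A(x)z$, and in all cases $\nrm{D-\widetilde D}\leq3$. So \eqref{eq:taylor} gives $\nrm{D-\widetilde D}\leq Ct^2/\nrm{x}^2$, where $t=\min(\nrm{z},s(x))$. Moreover $t\leq4\nrm{g_i(z)}$ for some $i$ with $s_i\leq\nrm{x}$: take $i=0$ if $t\leq2r$, and the largest $i$ with $s_i\leq t$ otherwise. Thus, for all $x\neq0$,
\[
\nrm{D(x,z)-\widetilde D(x,z)}\leq2\cdot\ind{\nrm{x}<r}+C\sum_{i\geq0}w_i(x)^2\nrm{g_i(z)}^2 .
\]
With \eqref{eq:second2} and \eqref{eq:Ii}, this gives
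\begin{equation}\label{eq:err1}
\sum_{k\in J}\E\nrm{D_k-\widetilde D(X_{k+1},Z_k)}\leq Cnv .
\end{equation}

\paragraph{Step 3 --- the fluctuations.}
Let $\Gamma_i=\E[w_i(X)P_X]$. Fix $i$ and set
\[
\xi_k=\bigl(w_i(X_{k+1})P_{X_{k+1}}-\Gamma_i\bigr)g_i(Z_k),\qquad
\xi'_k=\E[\xi_k\mid\CF_{k+1-\ell}],\qquad \ell=\bigl\lceil(n/v_i)^{1/3}\bigr\rceil .
\]
By \eqref{eq:orth}, \eqref{eq:second1} and \eqref{eq:second2}, $\E\nrm{\sum_{k\in J}(\xi_k-\xi_k')}^2\leq C\ell nv_i$.

The vector $e=S(\xi_k')$ is $\CF_{k+1-\ell}$-measurable. By \eqref{eq:lift},
\[
\E\nrm{\xi_k'}=\E\scal{\xi_k,e}=\E\scal{V-\E V,[g_i(Z_k),e]},\qquad V=w_i(X_{k+1})\widehat P_{X_{k+1}} .
\]
Lemma~\ref{lem:slow}, with $W_j=[g_i(\widetilde Z_j),e]/(2\sqrt2)$, bounds this by $C(\CI_i+\bar a_\ell)\leq C(v_i+1/\ell)$. Hence
\[
\E\Nrm{\sum_{k\in J}\xi_k}\leq C\bigl(\sqrt{\ell nv_i}+nv_i+n/\ell\bigr)\leq C\bigl(nv_i+n^{2/3}v_i^{1/3}\bigr).
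\]
Summing over $i$, we obtain
\begin{equation}\label{eq:err2}
\E\Nrm{\sum_{k\in J}\Bigl(\widetilde D(X_{k+1},Z_k)-\sum_i\Gamma_ig_i(Z_k)\Bigr)}\leq C\bigl(nv+n^{2/3}v^{1/3}\bigr).
\end{equation}

\paragraph{Step 4 --- the mean.}
For fixed $z$, we have $\sum_i\Gamma_ig_i(z)-\Gamma z=\E[\widetilde D(X,z)-A(X)z]$, and
\begin{align*}
\nrm{\widetilde D(x,z)-A(x)z}
&\leq\frac{\nrm{z}}{\nrm{x}}\bigl(\ind{\nrm{x}<r}+\ind{r\leq\nrm{x}<2\nrm{z}}\bigr)\\
&\leq\frac{\nrm{z}}{\nrm{x}}\ind{\nrm{x}<r}+4h(z)\max(1,\nrm{x}^{-2})\ind{\nrm{x}\geq r}.
\end{align*}
The second line is checked separately for $\nrm{z}\leq1$ and $\nrm{z}>1$. Its expectation at $x=X$ is at most $\nrm{z}\int_0^vQ+4h(z)\int_0^1q_0^2$.

By \eqref{eq:profile}, $\sqrt\gamma\,Q(u)\leq(v/u)^{\kappa/2}$ for $u\leq v$. As $\kappa<2$, this gives $\int_0^vQ\leq Cv/\sqrt\gamma$. By \eqref{eq:h} and \eqref{eq:window}, $\sum_{k\in J}\E\nrm{Z_k}\leq2n\sqrt\gamma$. Using also \eqref{eq:qi}, we get
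\begin{equation}\label{eq:err3}
\sum_{k\in J}\E\Nrm{\sum_i\Gamma_ig_i(Z_k)-\Gamma Z_k}\leq Cnv .
\end{equation}

\paragraph{Step 5 --- conclusion.}
We have $v\leq C\delta\Lambda_nn^{-\alpha/\kappa}$ and $\alpha/\kappa\leq1/2$. So \eqref{eq:err1}, \eqref{eq:err2} and \eqref{eq:err3} give
\[
\E\Nrm{\sum_{k\in J}(D_k-\Gamma Z_k)}\leq C(\delta+\delta^{1/3})\Lambda_nn^{1-\alpha/\kappa}.
\]
Now cut $\{1,\dots,n\}$ into dyadic intervals. Those that start before $n_0(\delta)$ contribute a deterministically bounded amount, and the other bounds add up geometrically. The smallest admissible $\varepsilon_n$ is therefore finite, and $\limsup\varepsilon_n\leq C(\delta+\delta^{1/3})$. If $QT=o(u^{-\kappa})$, then $\delta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Here $ka_k$ and $\Lambda_n$ are bounded. Proposition~\ref{prop:lin} with $\bar a=a$, together with \eqref{eq:abel}, shows that $\E\nrm{n\Gamma\Zbar_n-\sum_{k\leq n}U_k}$ is $o(n^{1-\alpha/\kappa})$, or $O(n^{1-\alpha/\kappa})$ in the second case. Since $\Gamma^{-1}$ is bounded, \eqref{eq:bahadur} follows. For $\kappa=2\alpha$, the central limit theorem for $(U_k)$ gives \eqref{eq:clt}.
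\end{proof}

\subsection{Sequences for which averaging is biased}\label{sec:blocks}

The counterexamples use a discrete version of the classical infinite server model. Attach i.i.d.\ random data to the sites $i\in\xZ$, including an integer length $\lambda_i\geq1$ of finite mean. Let $\CG_k$ be generated by the data of the sites $i\leq k$. \emph{Block} $i$ is the set $\{i,\dots,i+\lambda_i-1\}$. Let $\iota(k)$ be the smallest index of a block that contains $k$; it is finite by the Borel--Cantelli lemma.

Call $i$ \emph{free} if no block of smaller index contains it. This event belongs to $\CG_{i-1}$ and has probability at least $1-\E[\lambda_0-1]$. On this event, $\iota(k)=i$ throughout block $i$.

Suppose that $X_k$ is a fixed function of $k-\iota(k)$ and of the data at the sites $\iota(k)$ and $k$. Then $(X_k)$ is stationary and adapted, and
\begin{equation}\label{eq:mixing}
\mix\bigl(\CG_0,\sigma(X_l,l\geq k)\bigr)\leq\E(\lambda_0-k)_+,\qquad k\geq1 .
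\end{equation}
To see this, recompute $(X_l)_{l\geq k}$ from the blocks of positive index only. The result is independent of $\CG_0$. It agrees with the original unless a block of index $i\leq0$ contains $k$, which has probability at most $\sum_{l\geq k}\PP(\lambda_0>l)=\E(\lambda_0-k)_+$.

We will use the nondecreasing function
\begin{equation}\label{eq:omega}
\omega(\gamma)=\E\min\bigl(1,\gamma\nrm{X}^{-2}\bigr)=2\gamma\int_{\sqrt\gamma}^\infty t^{-3}F(t)\,dt .
\end{equation}
It satisfies $\omega(t\gamma)\leq t\omega(\gamma)$ for $t\geq1$. In particular $\gamma\leq C\omega(\gamma)$ for $\gamma\leq1$.

\begin{prop}\label{prop:lower}
Assume (A1) and (A2), and let $\kappa\geq2\alpha$. Suppose that there are positive numbers $r_j$, $u_j$ and positive integers $L_j$ such that
\begin{equation}\label{eq:triples}
r_j\to0,\quad u_j\leq F(r_j),\quad u_jL_j\to0,\quad r_j/L_j=O(u_j^\kappa),\quad \omega(r_j/L_j)=o(u_j).
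\end{equation}
Then there is a stationary sequence with marginal $\mu$ and with the following properties. Its mixing coefficients are summable, and the one at lag $k$ is at most $\sup\{u_j:L_j>k\}$. The variables $n^{\alpha/\kappa}\Zbar_n$ do not converge in distribution to any centered Gaussian law, degenerate or not.
\end{prop}

\begin{proof}
There are five steps.

\paragraph{Step 1 --- the parameters.}
Let $B_*$ be a small ball around a nonzero point of the support of $\mu$. Then $\nu_*=\mu(\cdot\mid B_*)$ satisfies $b_*=\int S\,d\nu_*\neq0$. Set $\eta=\nrm{b_*}/200$.

Since $\omega(r_j/L_j)\geq u_j\min(1,1/(r_jL_j))$, we have $r_jL_j\to\infty$. For large $j$, let $n_j$ be the largest $n$ such that $\gamma_nL_j\geq6r_j/\eta$. Then $n_j\to\infty$ and $\gamma_{n_j}\sim6r_j/(\eta L_j)$. By \eqref{eq:triples},
\begin{equation}\label{eq:nj}
\gamma_{n_j}=o(r_j^2),\quad \omega(\gamma_{n_j})=o(u_j),\quad n_j^{-1/2}\leq n_j^{-\alpha/\kappa}=O(u_j),\quad L_j=o(n_ju_j).
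\end{equation}
The last relation comes from $L_j=o(1/u_j)$ and the third one. Set $L_0=1$. After extracting a subsequence, we may assume that $L_1\geq20$, that $(L_j)$ increases, and that
\begin{equation}\label{eq:sparse}
u_{j+1}\leq\frac{u_j}{j+1},\quad F(r_{j+1})\leq\frac{u_j}{2},\quad
L_{j-1}^2\,\omega(\gamma_{n_j})\leq\frac{u_j}{j},\quad
\sum_{j\geq1}u_jL_j\leq\min(\eta,\mu(B_*)).
\end{equation}

Let $p_j=u_j/8$ and $p=\sum p_j$. The shells $B_j=\{r_{j+1}<\nrm{x}\leq r_j\}$ are disjoint, and $\mu(B_j)\geq4p_j$. With $\nu_j=\mu(\cdot\mid B_j)$, we therefore have
\begin{equation}\label{eq:submeasure}
p\nu_*+\sum_{j\geq1}p_j\nu_j\leq\mu/2 .
\end{equation}
Let $b_j=\int S\,d\nu_j$. Take $t_j=0$ if $\nrm{b_j}\geq\nrm{b_*}/10$, and $t_j=\lfloor L_j/4\rfloor\geq L_j/5$ otherwise. In both cases
\begin{equation}\label{eq:pull}
\nrm{t_jb_*+(L_j-t_j)b_j}\geq\nrm{b_*}L_j/10=20\eta L_j .
\end{equation}

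\paragraph{Step 2 --- the sequence.}
Site $i$ carries a mark $M_i$, equal to $j\geq1$ with probability $p_j/L_j$, and to $0$ otherwise. Its length is $\lambda_i=L_{M_i}$. The \emph{type} $\sigma_k$ of the instant $k$ is $0$ if $M_{\iota(k)}=0$. If $M_{\iota(k)}=j\geq1$, it is $*$ when $k-\iota(k)<t_j$, and $j$ otherwise.

A union bound gives $\PP(M_{\iota(k)}=j)\leq p_j$ for $j\geq1$. By \eqref{eq:submeasure}, the equation
\[
\PP(\sigma_0=0)\nu_0+\PP(\sigma_0=*)\nu_*+\sum_{j\geq1}\PP(\sigma_0=j)\nu_j=\mu
\]
thus defines a probability measure $\nu_0$, and $\nu_0\leq2\mu$. Site $k$ also carries independent variables $V_{k,\sigma}$ with laws $\nu_\sigma$, one for each type, independent of the marks. We set $X_k=V_{k,\sigma_k}$.

This sequence has marginal $\mu$. By \eqref{eq:mixing}, its coefficient at lag $k$ is at most $\sum_{j:L_j>k}p_j\leq\sup\{u_j:L_j>k\}$. The sum of the coefficients is at most $\sum p_jL_j\leq1$. Proposition~\ref{prop:stab} and \eqref{eq:abel} therefore apply, and a dyadic summation gives
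\begin{equation}\label{eq:sumh}
\sum_{k\leq n}\E h(Z_k)\leq Cn\gamma_n .
\end{equation}
From now on $j\to\infty$, and we write $n$, $r$, $L$ for $n_j$, $r_j$, $L_j$. Constants do not depend on $j$.

\paragraph{Step 3 --- the shorter blocks can be linearized.}
Let $(Y_k)$ be built like $(X_k)$, from the same variables, after replacing all marks $\geq j$ by $0$. Then $Y_k=X_k$ unless $M_{\iota(k)}\geq j$, an event of probability at most $2p_j$. The law of $Y_k$ is at most $\nu_0+\mu/2\leq3\mu$. With $\ell=L_{j-1}$, the variable $Y_{k+1}$ is independent of $\CG_{k+1-\ell}$.

Let $\rho=\sqrt{\gamma_n}$, and define
\[
A'(x)=A(x)\ind{\nrm{x}>\rho},\qquad \chi(x)=1+\nrm{x}^{-2}\ind{\nrm{x}>\rho},\qquad \Gamma^{(j)}=\E A'(Y_0).
\]
By (A2), the variables $\nrm{Y_0}^{-1}$ are uniformly integrable in $j$. Hence $\Gamma^{(j)}\to\Gamma$ in operator norm. We also have $\PP(\nrm{Y_0}\leq\rho)+\gamma_n\E\chi(Y_0)\leq C\omega(\gamma_n)$.

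Let $Z'_k=Z_{k+1-\ell}$ for $k\geq\ell$, and $Z_k'=0$ otherwise. The norms $\nrm{Z_k-Z_k'}$, $k\leq n$, have deterministic bounds whose sum is at most $C\ell^2n\gamma_n$. By \eqref{eq:taylor} and the Lipschitz property of $h$,
\[
\nrm{D(x,z)-A'(x)z'}+\nrm{D(x,z)}^2\leq6\cdot\ind{\nrm{x}\leq\rho}+C\chi(x)\bigl(h(z')+\nrm{z-z'}\bigr).
\]
Since $Y_{k+1}$ and $Z_k'$ are independent, \eqref{eq:sumh} gives
\begin{equation}\label{eq:Y1}
\sum_{k\leq n}\E\Bigl[\nrm{D(Y_{k+1},Z_k)-A'(Y_{k+1})Z_k'}+\nrm{D(Y_{k+1},Z_k)}^2\Bigr]\leq C\ell^2n\omega(\gamma_n).
\end{equation}
In $\sum_{k\leq n}(A'(Y_{k+1})-\Gamma^{(j)})Z_k'$, split $Z_k'$ into $\pi_1Z_k'$ and $Z_k'-\pi_1Z_k'$. By \eqref{eq:orth}, the first part has second moment at most $C\ell n\omega(\gamma_n)$. By \eqref{eq:h} and (A2), the second part has first moment at most $Cn\gamma_n$. Since $n\omega(\gamma_n)\geq cn\gamma_n\geq c$, we conclude with \eqref{eq:sparse} that
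\begin{equation}\label{eq:Y2}
\E\Nrm{\sum_{k\leq n}\bigl(D(Y_{k+1},Z_k)-\Gamma^{(j)}Z_k\bigr)}\leq C\ell^2n\omega(\gamma_n)=o(np_j).
\end{equation}

We return to $(X_k)$. By the Cauchy--Schwarz inequality and \eqref{eq:Y1}, the terms $D(Y_{k+1},Z_k)$ with $M_{\iota(k+1)}\geq j$ contribute $o(np_j)$ in $L^1$. The terms $D_k$ with $M_{\iota(k+1)}>j$ contribute at most $2n\sum_{i>j}p_i=o(np_j)$. So \eqref{eq:Y2}, \eqref{eq:abel} and $\sqrt n=O(np_j)$ give
\begin{equation}\label{eq:biased}
\E\Nrm{n\Gamma^{(j)}\Zbar_n-\sum_{k\leq n}U_{k+1}+\Xi_j}=o(np_j),\qquad
\Xi_j=\sum_{k\leq n}D_k\ind{M_{\iota(k+1)}=j}.
\end{equation}

\paragraph{Step 4 --- the blocks of mark $j$ create a bias.}
Only the blocks of index $i\in[3-L,n+1]$ and of mark $j$ contribute to $\Xi_j$, each by at most $2L$ in norm. Their number is binomial, with mean equivalent to $np_j/L\to\infty$. Hence $\Xi_j/(np_j)$ is bounded in $L^2$.

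Call $i$ \emph{good} if $\eta n+1\leq i\leq n+2-L$, $i$ is free, and $\nrm{Z_{i-1}}\leq r$. This event is in $\CG_{i-1}$. A site fails to be free with probability at most $p\leq\eta$. By \eqref{eq:sumh} and \eqref{eq:nj}, $\sum_{k\leq n}\PP(\nrm{Z_k}>r)\leq Cn\gamma_n/r^2=o(n)$. For large $j$, the expected number of indices in $[3-L,n+1]$ that are not good is thus at most $3\eta n$.

Suppose that $i$ is good and $M_i=j$. We claim that, for large $j$,
\begin{equation}\label{eq:nopull}
\Nrm{\sum_{k=i-1}^{i+L-2}S(X_{k+1}-Z_k)}\leq\eta L .
\end{equation}
Let $\gamma=\gamma_{i-1}$. Then $6r/(\eta L)\leq\gamma\leq r$. Since $L=o(n)$, the steps in the block equal $\gamma(1-o(1))$, uniformly in $i$. After the first $t_j$ steps, the iterate has norm at most $r+\gamma L/4$. At least $3L/4$ steps remain, and they use observations of norm at most $r$. For $\nrm{x}\leq r$,
\[
\nrm{z+\gamma_kS(x-z)}\leq\max(4r,\nrm{z}-\gamma_k/2).
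\]
This is clear if $\nrm{z}<3r$. Otherwise the new point is a convex combination of $z$ and $x$, and its norm is at most $\nrm{z}-\gamma_k(\nrm{z}-r)/(\nrm{z}+r)$. It follows that $\nrm{Z_{i+L-1}}\leq4r$, so the displacement over the block is at most $5r$. The left side of \eqref{eq:nopull} is then at most $5r/\gamma+o(L)\leq5\eta L/6+o(L)$. This proves the claim.

Given $\CG_{i-1}$ and $M_i=j$, with $i$ good, the sum of the $U_l$ over block $i$ has mean $t_jb_*+(L-t_j)b_j$. Each $M_i$ is independent of $\CG_{i-1}$, and $D_k=U_{k+1}-S(X_{k+1}-Z_k)$. With \eqref{eq:pull} and \eqref{eq:nopull}, we obtain
\[
\nrm{\E\Xi_j}\geq\frac{p_j}{L}\Bigl[(1-3\eta)n\cdot20\eta L-n\cdot\eta L-3\eta n\cdot2L\Bigr]\geq\eta np_j .
\]

\paragraph{Step 5 --- conclusion.}
Let $W_j=(\sum_{k\leq n}U_{k+1}-\Xi_j)/(np_j)$. By \eqref{eq:cov}, $\E\nrm{\sum_{k\leq n}U_{k+1}}^2\leq Cn$. So $(W_j)$ is bounded in $L^2$, and $\nrm{\E W_j}\geq\eta$ for large $j$. By \eqref{eq:biased},
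\[
W_j-c_j\Gamma^{(j)}\,n_j^{\alpha/\kappa}\Zbar_{n_j}\to0\ \text{ in probability},\qquad c_j=n_j^{-\alpha/\kappa}/p_j ,
\]
and $(c_j)$ is bounded by \eqref{eq:nj}. Suppose that $n^{\alpha/\kappa}\Zbar_n$ has a centered Gaussian limit. Along a subsequence on which $c_j$ converges, $W_j$ then converges in distribution to a centered law. Uniform integrability gives $\nrm{\E W_j}\to0$ along this subsequence, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:summable}}

Let $\beta=1/(2\alpha-1)>1$. If $F(r)=O(r^\beta)$, then $Q(u)=O(u^{1-2\alpha})$. For a summable rate, $Q(u)+\tau(u)=o(1/u)$. So \eqref{eq:cond} holds with $\kappa=2\alpha$, and Theorem~\ref{thm:clt} applies.

Conversely, suppose that $F(t_j)/t_j^\beta\to\infty$ for some $t_j\to0$. By (A2), $F(t)=o(t)$. Choose $r_j\in(0,t_j]$ such that
\[
\frac{F(r_j)}{r_j}\geq\frac12\sup_{0<t\leq t_j}\frac{F(t)}{t},
\]
and let $u_j=F(r_j)=o(r_j)$. Since $\beta>1$, we have $u_j/r_j^\beta\geq F(t_j)/(2t_j^\beta)\to\infty$, that is, $r_j=o(u_j^{2\alpha-1})$. Moreover $F(t)\leq2u_jt/r_j$ for $t\leq r_j$. Splitting the integral in \eqref{eq:omega} at $r_j$ gives
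\[
\omega(r_ju_j)\leq4u_j\sqrt{u_j/r_j}+2u_j\,r_j\int_{r_j}^\infty t^{-3}F(t)\,dt=o(u_j),
\]
where we used $F(t)=o(t)$ again. Choose $e_j\in(0,1)$ tending to $0$ so slowly that $\omega(r_ju_j)/e_j=o(u_j)$ and $r_j/e_j=O(u_j^{2\alpha-1})$. Let $L_j=\lceil e_j/u_j\rceil$. Then $u_jL_j\to0$ and $r_j/L_j\leq r_ju_j/e_j$, so \eqref{eq:triples} holds with $\kappa=2\alpha$. Proposition~\ref{prop:lower} provides the required sequence. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

Assumption (A3) means that $Q(u)^2=o(u^{-2\alpha})$. Sufficiency in (i) thus follows from Theorem~\ref{thm:clt}.

\paragraph{Step 1 --- the condition on $Q\tau$.}
Suppose that $ka_k\to0$, that $\kappa\in[2\alpha,2)$, and that $Q(u_j)\tau(u_j)\geq cu_j^{-\kappa}$ for some $u_j\to0$. Let $r_j=1/Q(u_j)$ and $L_j=\tau(u_j)$. Then $u_jL_j\to0$ and $r_j/L_j=O(u_j^\kappa)$, so $r_j\to0$. As soon as $Q(u_j)>1$, the definition of $Q$ gives $F(r_j)\geq u_j$. By (A3) and \eqref{eq:omega}, $\omega(\gamma)=o(\gamma^{1/(2\alpha)})$, and therefore $\omega(r_j/L_j)=o(u_j)$. Finally, $L_j>k$ implies $u_j<a_k$.

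Proposition~\ref{prop:lower} now gives a sequence of $\CP(\mu,a)$ for which $n^{\alpha/\kappa}\Zbar_n$ has no centered Gaussian limit. In particular it does not tend to $0$ in probability. This proves (ii), and also (i) for summable rates.

\paragraph{Step 2 --- reduction of a nonsummable rate.}
Let $a$ be a nonsummable rate and let $\theta_n\to\infty$. There is a nonsummable rate $a'\leq a$ with
\begin{equation}\label{eq:minorant}
a_k'=o(a_k),\qquad \sum_{k\leq n}a_k'=O(\theta_n).
\end{equation}
Indeed, cut the positive integers into consecutive finite intervals. Take them so long that the sums $A_i$ of $a$ over them increase from $A_1\geq1$ to infinity, and that $\theta_n\geq i$ beyond the $i$th interval. Then set $a_k'=a_k/A_i$ on the $i$th interval.

The rate $\min(a_k,1/k)$ is not summable. Otherwise it would be $o(1/k)$, hence eventually equal to $a_k$. Applying \eqref{eq:minorant} to it gives a nonsummable rate $\bar a\leq a$ with $k\bar a_k\to0$. Let $\bar\tau$ be its inverse. If $Q\bar\tau$ is not $o(u^{-2\alpha})$, Step~1 gives a counterexample in $\CP(\mu,\bar a)\subset\CP(\mu,a)$.

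Otherwise Proposition~\ref{prop:lin} applies with $\kappa=2\alpha$ and positive numbers $\varepsilon_n\to0$. Use \eqref{eq:minorant} with $\theta_n=1/\varepsilon_n$ to get a nonsummable rate $a'\leq\bar a$. Together with \eqref{eq:abel}, this shows that every sequence of $\CP(\mu,a')$ satisfies
\[
\E\Nrm{n\Gamma\Zbar_n-\sum_{k\leq n}U_k}=O(\sqrt n).
\]
It remains to find one for which $n^{-1/2}\sum_{k\leq n}U_k$ is not bounded in probability.

\paragraph{Step 3 --- a sequence with large fluctuations.}
We use the blocks of Section~\ref{sec:blocks}, with $\PP(\lambda_0=l)=(a'_{l-1}-a'_l)/(2l)$ for $l\geq2$ and the remaining mass at $1$. Then
\[
\E(\lambda_0-k)_+\leq a_k'/2,\qquad \E\lambda_0^2\geq\frac12\sum_{k\geq1}a_k'=\infty .
\]
Let $(V_i)$ be i.i.d.\ with law $\mu$, independent of the lengths, and set $X_k=V_{\iota(k)}$. By \eqref{eq:mixing}, this sequence belongs to $\CP(\mu,a')$.

We have $\sum_{k\leq n}U_k=\sum_iN_iS(V_i)$, where $N_i=\#\{1\leq k\leq n:\iota(k)=i\}$. A site is free with probability at least $1/2$, independently of its length. For each $l$, keeping only the free sites $1\leq i\leq n-l$ with $\lambda_i\leq l$, the ergodic theorem gives
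\[
\liminf_{n\to\infty}\frac1n\sum_iN_i^2\geq\frac12\E\bigl[\lambda_0^2\ind{\lambda_0\leq l}\bigr]\quad\text{a.s.}
\]
Hence $n^{-1}\sum_iN_i^2\to\infty$ almost surely. Given the lengths, the $S(V_i)$ are independent centered unit vectors. So $\nrm{\sum_iN_iS(V_i)}^2$ has conditional mean $\sum N_i^2$, and conditional second moment at most $3(\sum N_i^2)^2$. By the Paley--Zygmund inequality, it is at least $\frac12\sum N_i^2$ with probability at least $1/12$. Thus $\sqrt n\,\Zbar_n$ is not bounded in probability, and the central limit theorem fails. \qed

\end{document}
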